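\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free vibrations with prescribed minimal period]{Free vibrations of a nonlinear string with prescribed minimal period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71, 35B10; Secondary: 49J35, 34B30}
\keywords{semilinear wave equation, minimal period, variational methods, symmetry breaking, Hill's equation}

\begin{abstract}
We solve the prescribed minimal period problem for the string $u_{tt}-u_{xx}\pm|u|^{p-1}u=0$ on $(0,\pi)$ with fixed ends, for all $p>1$ and all periods commensurable with the length. Every positive rational multiple of $\pi$ is the minimal period of solutions of arbitrarily large amplitude. The same holds for a broad class of odd nonlinearities of power growth, which need not be monotone and include all odd polynomials of degree at least three. The solutions are obtained from the maximizers of a resonant limit problem. An inequality for the band functions of Hill's equation shows that, in a suitable symmetry class, these maximizers depend on two independent phases. This forces the temporal frequencies of the solutions to be coprime.
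\end{abstract}

\maketitle

\section{Introduction and main results}

We study time-periodic solutions of the nonlinear string equation
\begin{equation}\label{eq:string}
u_{tt}-u_{xx}+\sigma g(u)=0\ \text{ on }(0,\pi)\times\R,\qquad u(0,t)=u(\pi,t)=0,
\end{equation}
where $\sigma\in\{1,-1\}$ and $g$ is superlinear. By a solution we mean a continuous real function that satisfies the boundary conditions and solves the equation in the sense of distributions. For monotone $g$ satisfying a superquadraticity condition, a theorem of Rabinowitz \cite{R1} provides nontrivial $T$-periodic solutions whenever $T$ is a rational multiple of $\pi$. It does not say that $T$ is their \emph{minimal} period, so they may just repeat a much faster vibration. We ask whether every such $T$ occurs as a minimal period.

For convex superquadratic Hamiltonian systems in finite dimensions the corresponding question was answered by Ekeland and Hofer \cite{EH}. The string presents two further difficulties. Put $\omega=2\pi/T$.
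\begin{itemize}
\item[(i)] For $\sigma=1$ the quadratic part of the action is positive on the mode $e^{\ii k\omega t}\sin jx$ only if $|k|\omega>j$. If $T\ge2\pi$, no mode with $|k|=1$ qualifies. One therefore has to look for solutions that combine several higher harmonics with coprime indices.
\item[(ii)] The periods $T/\ell$ must be excluded for all primes $\ell$ at once, whereas imposing antiperiodicity excludes only $\ell=2$.
\end{itemize}
We deal with both by looking for solutions with many nodes in $x$. The modes that remain close to resonance are labeled by pairs of integers $(n,j)$, and their rescaled eigenvalues tend to $nj$. A half-period symmetry restricts the problem to odd $n+j$. The lowest positive eigenvalue then belongs to both $(1,2)$ and $(2,1)$, and we prove that mixing the two is strictly favorable.

Our assumptions on the nonlinearity are the following.
\begin{itemize}
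\item[(A1)] $g\in C(\R)$ is odd.
\item[(A2)] There are $p\in(1,\infty)$ and a sequence $A_\nu\to\infty$ such that $g(A_\nu)/A_\nu\to\infty$ and
\[
g_\nu(s):=\frac{g(A_\nu s)}{g(A_\nu)}\longrightarrow h(s):=|s|^{p-1}s\quad\text{locally uniformly on }\R.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\sigma=\pm1$ and let $T>0$ be a rational multiple of $\pi$. Assume {\rm(A1)}, {\rm(A2)} and one of the following conditions.
\begin{itemize}
\item[(a)] (monotone case) $g$ is strictly increasing.
\item[(b)] (differentiable case) $g\in C^1(\R)$ and $g_\nu'\to h'$ locally uniformly.
\end{itemize}
Then \eqref{eq:string} has a sequence of solutions with minimal period exactly $T$ whose $L^\infty$-norms tend to infinity. In case {\rm(b)} they are of class $C^m$ if $g\in C^m(\R)$, $1\le m\le\infty$.
\end{theorem}

\begin{remark}
Case (b) covers $g(u)=|u|^{p-1}u+\mu u$ for all $p>1$ and $\mu\in\R$, and in particular the $\phi^4$ equation $u_{tt}-u_{xx}-u+u^3=0$; see Appendix~\ref{app:examples}. Our proof does not cover nonlinearities that are not odd, exponential growth, or irrational $T/\pi$.
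\end{remark}

We now describe earlier work. Brezis, Coron and Nirenberg \cite{BCN} gave a proof of Rabinowitz's theorem by duality, and the early theory is surveyed in \cite{B}. Coron \cite{C} removed the monotonicity assumption by working in symmetry classes that avoid the kernel of the wave operator. The minimal period problem for Hamiltonian systems goes back to \cite{R2}, and the results of Clarke and Ekeland \cite{CE} and of Ambrosetti and Mancini \cite{AM} preceded \cite{EH}. Closest to our subject are two papers of Salvatore \cite{S1,S2}, who obtained solutions of minimal period for wave equations by variational methods, under additional conditions. We did not have their full texts at hand and therefore do not quote their hypotheses. We know of no earlier result that covers all rational $T/\pi$, even for $g(u)=u^3$.

Minimal periods are also known in perturbative regimes. The solutions of Lidskii and Shulman \cite{LS}, Bambusi and Paleari \cite{BP}, and Berti and Bolle \cite{BB1,BB2} are close to a wave $w(t+x)-w(t-x)$, and their frequencies satisfy Diophantine conditions. The one-phase problem in Section~\ref{sub:one} is the bifurcation equation of these papers. Biasco and Di Gregorio \cite{BD} found small solutions with long minimal periods for equations with a small mass. For the cubic string, Ficek and Maliborski observed branches of multi-mode solutions numerically \cite{FM1}, and proved with computer assistance that such solutions exist for $\omega=69/40$ \cite{FM2}.

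Several of our tools are borrowed. The dual quotient in Definition~\ref{def:limit} is in the tradition of \cite{CE,BCN}, and the treatment of the kernel by averaging along characteristics follows \cite{R1,BCN}. We obtain $L^q$-estimates by summing negative powers of the eigenvalues of the wave operator, as Henninger, Ohrem and Reichel do on the line \cite[Section~3.3]{HOR}. The passage to the limit is a form of two-scale convergence \cite{N}. The inequality for band functions is due to Moser \cite{M} and to Deift and Simon \cite{DS}.

Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from one property of the limit problem, which is proved in Section~\ref{sec:limit}. Appendices~\ref{app:arcsine} and~\ref{app:band} contain two one-dimensional lemmas needed there, and Appendix~\ref{app:examples} gives examples.

\section{Proof of the main result}\label{sec:proof}

Let $\T=\R/2\pi\Z$. Integrals over tori are taken with respect to normalized measure, and $r=(p+1)/p\in(1,2)$. The index $\nu$ is always large, and we pass to subsequences without relabeling. Constants $C$ depend neither on $\nu$ nor on the Galerkin parameter $M$ introduced below.

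We first rescale the equation. Put $\Lambda_\nu=g(A_\nu)/(2\omega^2A_\nu)$. Let $L_\nu$ be the largest integer with $L_\nu!\le\sqrt{\Lambda_\nu}$, and let $P=P_\nu$ be the least multiple of $L_\nu!$ above $\Lambda_\nu$. Then $P_\nu/\Lambda_\nu\to1$, and
\begin{equation}\label{eq:div}
\text{each fixed positive integer divides $P_\nu$ for all large $\nu$.}
\end{equation}
In particular $P$ is even, and $\omega P$ is an integer because $\omega$ is rational.

Choose $R_\nu\to\infty$. Define a continuous odd function $h_\nu$ by setting $h_\nu=(\Lambda_\nu/P_\nu)g_\nu$ on $[-R_\nu,R_\nu]$ and taking $h_\nu-h$ constant on each of the two remaining half-lines. If $R_\nu$ grows slowly enough, there are $\delta=\delta_\nu\to0$ with
\begin{equation}\label{eq:delta}
|h_\nu-h|\le\delta\quad\text{on }\R.
\end{equation}
In case (a) the function $h_\nu$ is strictly increasing. In case (b) we can arrange that $h_\nu-h$ has Lipschitz constant at most $\delta$.

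We shall solve
\begin{equation}\label{eq:U}
U_{\tau\tau}-P^2U_{yy}+2\sigma P\,h_\nu(U)=0\quad\text{on }\T^2
\end{equation}
among real functions with the symmetries
\begin{equation}\label{eq:sym}
U(\tau,-y)=-U(\tau,y),\qquad U(\tau+\eps\pi,y+\pi)=-U(\tau,y).
\end{equation}
The number $\eps\in\{0,1\}$ will be fixed below. If $U$ is a continuous solution with $|U|\le R_\nu$, then
\begin{equation}\label{eq:back}
u(x,t)=A_\nu U(\omega t,\omega Px)
\end{equation}
solves \eqref{eq:string}.

In terms of the coefficients $\hat U(k,j)$ of $e^{\ii(k\tau+jy)}$, equation \eqref{eq:U} reads $\lambda\hat U=\widehat{h_\nu(U)}$, where
\begin{equation}\label{eq:lambda}
\lambda(k,j)=\sigma\,\frac{k^2-P^2j^2}{2P},\qquad\text{so that}\quad\lambda(Pj+\sigma n,j)=nj+\frac{\sigma n^2}{2P}.
\end{equation}
Let $\mathcal I=\{(k,j):j\ne0,\ k\ne\pm Pj\}$. Since $|\lambda(k,j)|\ge\frac12|j|\,\bigl||k|-P|j|\bigr|$, we have for every $s>1$
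\begin{equation}\label{eq:sum}
\sup_P\sum_{\mathcal I}|\lambda|^{-s}<\infty,\qquad
\lim_{N\to\infty}\ \sup_P\sum_{\substack{(k,j)\in\mathcal I\\ |j|+||k|-P|j||>N}}|\lambda|^{-s}=0.
\end{equation}
For real $v\in L^r(\T^2)$ put
\[
Kv=\sum_{\mathcal I}\frac{\hat v(k,j)}{\lambda(k,j)}e^{\ii(k\tau+jy)},\qquad Q_\nu(v)=\int v\,Kv=\sum_{\mathcal I}\frac{|\hat v|^2}{\lambda}.
\]
The Hausdorff--Young inequality $\|\hat v\|_{\ell^{p+1}}\le\|v\|_r$ and \eqref{eq:sum} with $s=r$ give
\begin{equation}\label{eq:K}
\|Kv\|_\infty\le\sum_{\mathcal I}|\hat v/\lambda|\le C\|v\|_r.
\end{equation}
By \eqref{eq:sum} with $s=r$ and $s=\frac{p+1}{p-1}$, the tails of the series for $Kv$ and $Q_\nu(v)$ are small uniformly in $P$ and on bounded subsets of $L^r$.

The limit problem is posed on $\T^3$, with two fast characteristic variables $\xi_1,\xi_2$ and a slow time $\eta$.

\begin{definition}\label{def:limit}
For $V\in L^r(\T^3)$ let $V_{n,j}=\int Ve^{-\ii(j\xi_1+n\eta)}$ and $\Sigma(V)=\{(n,j):V_{n,j}\ne0\}$. Let $X_\eps$ be the space of real $V\in L^r(\T^3)$ such that
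\[
V(\xi_2,\xi_1,\eta)=V(\xi_1+\pi,\xi_2+\pi,\eta+\eps\pi)=-V(\xi_1,\xi_2,\eta)
\]
and $V_{0,j}=0$ for all $j$. Put
\[
Q(V)=2\sum_{nj\ne0}\frac{|V_{n,j}|^2}{nj},\qquad S_\eps=\sup_{V\in X_\eps\setminus\{0\}}\frac{Q(V)}{\|V\|_r^2}.
\]
A \emph{maximizer} is a nonzero $V\in X_\eps$ that attains $S_\eps$.
\end{definition}

The form $Q$ is continuous on $L^r$ by Hausdorff--Young, so $S_\eps<\infty$. If $V\in X_\eps$ and $(n,j)\in\Sigma(V)$, then $nj\neq0$ and $j+\eps n$ is odd.

For the rest of this section we fix the $\eps$ given by Proposition~\ref{prop:key}. Thus $S:=S_\eps>0$, and for every maximizer $V$ the set $\Sigma(V)$ contains two linearly independent vectors and its first coordinates have greatest common divisor~$1$.

We call a real $v\in L^r(\T^2)$ \emph{$\nu$-admissible} if it satisfies \eqref{eq:sym} and $\hat v(P_\nu j,j)=0$ for all $j$. Then $\hat v$ is supported in $\mathcal I$.

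\begin{lemma}\label{lem:two}
\begin{itemize}
\item[(i)] Let $v_\nu$ be $\nu$-admissible and bounded in $L^r$. Along a subsequence there is $V\in X_\eps$ with
\[
\hat v_\nu(P_\nu j+\sigma n,j)\to V_{n,j},\qquad Q_\nu(v_\nu)\to Q(V),\qquad\|V\|_r\le\lim\|v_\nu\|_r.
\]
\item[(ii)] There are $\nu$-admissible trigonometric polynomials $e_\nu$ with $\|e_\nu\|_r=1$ and $Q_\nu(e_\nu)\to S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_\nu(\tau,y)=(P\tau+y,P\tau-y,\sigma\tau)$. Composition with $\Phi_\nu$ sends $e^{\ii(a\xi_1+b\xi_2+n\eta)}$ to the mode
\begin{equation}\label{eq:mode}
(k,j)=(P(a+b)+\sigma n,\ a-b).
\end{equation}
For fixed $(a,b,n)\ne0$ this is nonzero when $P$ is large. Hence $\int\psi\circ\Phi_\nu\to\int\psi$ for every $\psi\in C(\T^3)$.

(i) Along a subsequence $\|v_\nu\|_r$ converges, and so does $\int v_\nu\,(\psi\circ\Phi_\nu)$ for every $\psi\in C(\T^3)$. The latter limit has modulus at most $\|\psi\|_{p+1}\lim\|v_\nu\|_r$. It therefore equals $\int V\psi$ for some $V$ with $\|V\|_r\le\lim\|v_\nu\|_r$. The choice $\psi=e^{-\ii(j\xi_1+n\eta)}$ gives the convergence of the coefficients, and in particular $V_{0,j}=0$. Since $P$ is even, \eqref{eq:sym} gives the symmetries of $V$.

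The four modes $(\pm(Pj+\sigma n),\pm j)$, with $j\ge1$ and $n\ne0$ fixed, contribute equally to $Q_\nu(v_\nu)$. By \eqref{eq:lambda} their total contribution tends to $4|V_{n,j}|^2/(nj)$. As the tails are uniformly small, $Q_\nu(v_\nu)\to Q(V)$.

(ii) Fej\'er means preserve $X_\eps$, so the trigonometric polynomials in $X_\eps$ are dense in it. Let $V$ be one of them. Then $V\circ\Phi_\nu$ satisfies \eqref{eq:sym}. In \eqref{eq:mode} we have $k-Pj=2Pb+\sigma n$, which for large $P$ vanishes only if $b=n=0$. The corresponding coefficient of $V$ is $V_{0,a}=0$. So $V\circ\Phi_\nu$ is $\nu$-admissible. Its norm tends to $\|V\|_r$, and its limit in the sense of (i) is $V$. A diagonal argument completes the proof.
\end{proof}

Next we construct Galerkin approximations. Let $\E_M$ be the space of real trigonometric polynomials that satisfy \eqref{eq:sym} and have frequencies $|k|,|j|\le M$. With $H_\nu(s)=\int_0^sh_\nu$ put
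\[
B(U,W)=\sum\lambda\,\hat U\,\overline{\hat W},\qquad J(U)=\tfrac12B(U,U)-\int H_\nu(U).
\]
We use the linking theorem \cite[Theorem~2.12]{W} in the following form. Let $\E=\E^+\oplus\E^-$ be a finite-dimensional normed space, let $z\in\E\setminus\E^-$, and let $J\in C^1(\E)$ tend to $-\infty$ at infinity. If $J\ge\beta>\sup_{\E^-}J$ on a sphere about $0$ in $\E^+$, then $J$ has a critical value in $[\beta,\sup_{\R z+\E^-}J]$.

\begin{lemma}\label{lem:galerkin}
There are $\beta>0$ and numbers $\beta_\nu\to(\frac12-\frac1{p+1})S^{-\frac{p+1}{p-1}}$ such that, for large $\nu$ and all $M\ge M_0(\nu)$, the restriction of $J$ to $\E_M$ has a critical point $U_M$ with $\beta\le J(U_M)\le\beta_\nu$.
\end{lemma}

\begin{proof}
Split $\E_M=\E^+\oplus\E^-$ according to whether $\lambda>0$ or $\lambda\le0$. Write $\alpha=\|U\|_{p+1}$. By \eqref{eq:delta}, $\int H_\nu(U)$ differs from $\alpha^{p+1}/(p+1)$ by at most $\delta\alpha$. Hence $J\to-\infty$ at infinity in $\E_M$, and $\sup_{\E^-}J\le C\delta^r$. On $\E^+$, the Hausdorff--Young and H\"older inequalities and \eqref{eq:sum} with $s=\frac{p+1}{p-1}$ give
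\[
\alpha^2\le\|\hat U\|_{\ell^r}^2\le C\,B(U,U).
\]
So for large $\nu$ we have $J\ge\beta>0$ on a small $L^{p+1}$-sphere in $\E^+$, with $\beta$ independent of $\nu$ and $M$.

Let $z=Ke_\nu$, which lies in $\E_M$ for large $M$. Then $B(z,U)=\int e_\nu U$ and $B(z,z)=Q_\nu(e_\nu)>0$. For $U=tz+W$ with $W\in\E^-$ we have
\[
B(z,U)^2-B(z,z)B(U,U)=B(z,W)^2-B(z,z)B(W,W)\ge0.
\]
Thus $B(U,U)\le\alpha^2/Q_\nu(e_\nu)$, and on $\R z+\E^-$
\[
J\le\beta_\nu:=\max_{\alpha\ge0}\Bigl(\frac{\alpha^2}{2Q_\nu(e_\nu)}-\frac{\alpha^{p+1}}{p+1}+\delta\alpha\Bigr).
\]
These numbers have the stated limit, and the linking theorem applies.
\end{proof}

Put $v_M=h_\nu(U_M)$. It satisfies \eqref{eq:sym} because $h_\nu$ is odd. Criticality therefore means that
\begin{equation}\label{eq:gal}
\lambda\hat U_M=\hat v_M\quad\text{for }|k|,|j|\le M.
\end{equation}
Let $z_M$ be the part of $U_M$ with frequencies in $\mathcal I$. Then
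\[
U_M=z_M+\varphi_M(P\tau+y)-\varphi_M(P\tau-y),\qquad\varphi_M(\xi):=\int U_M(\tau,\xi-P\tau)\,d\tau.
\]
The trigonometric polynomial $\varphi_M$ has degree at most $M/P$, and $\varphi_M(\xi+\pi)=-\varphi_M(\xi)$. With $\alpha=\|U_M\|_{p+1}$, \eqref{eq:gal} and \eqref{eq:delta} give
\begin{equation}\label{eq:ident}
\begin{gathered}
\int v_Mz_M=B(U_M,U_M)=\int v_MU_M=\alpha^{p+1}+O(\delta\alpha),\\
J(U_M)=\bigl(\tfrac12-\tfrac1{p+1}\bigr)\alpha^{p+1}+O(\delta\alpha).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:galerkin} and \eqref{eq:K}, it follows that
\begin{equation}\label{eq:bounds}
\|U_M\|_{p+1}+\|\varphi_M\|_{p+1}+\|v_M\|_r+\|z_M\|_\infty\le C.
\end{equation}
For each fixed $\nu$ we let $M\to\infty$ along a subsequence such that
\[
\|U_M\|_{p+1}\to\alpha_\nu,\qquad v_M\rightharpoonup v^\nu\text{ in }L^r,\qquad\varphi_M\rightharpoonup\varphi^\nu\text{ in }L^{p+1}.
\]
By \eqref{eq:gal}, $v^\nu$ is $\nu$-admissible. Since the tails in \eqref{eq:K} are uniformly small, $z_M\to z^\nu:=Kv^\nu$ uniformly.

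We can determine the minimal period of $v^\nu$ before we know that it comes from a solution.

\begin{lemma}\label{lem:period}
Along a subsequence, the limit $V$ of $(v^\nu)$ given by Lemma~\ref{lem:two} is a maximizer, and $v^\nu$ has minimal period $2\pi$ in $\tau$.
\end{lemma}

\begin{proof}
We may assume that $\alpha_\nu\to\alpha$. By \eqref{eq:ident} and Lemma~\ref{lem:galerkin} we have $0<\alpha^{p-1}\le1/S$. Moreover $Q_\nu(v^\nu)=\alpha_\nu^{p+1}+O(\delta)$ and $\|v^\nu\|_r\le\alpha_\nu^p+\delta$. Hence
\[
Q(V)=\alpha^{p+1}\ge S\alpha^{2p}\ge S\|V\|_r^2.
\]
Since $Q(V)>0$, the function $V$ is a maximizer.

By the choice of $\eps$ there are $(n_1,j_1),\dots,(n_N,j_N)\in\Sigma(V)$ with $\gcd(n_1,\dots,n_N)=1$ and $\Delta:=n_1j_2-n_2j_1\ne0$. Put $k_m=Pj_m+\sigma n_m$. For large $\nu$ all the coefficients $\hat v^\nu(k_m,j_m)$ are nonzero, and $\Delta$ divides $P$ by \eqref{eq:div}.

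Suppose that a prime $\ell$ divides every $k_m$. Then it divides $k_1j_2-k_2j_1=\sigma\Delta$, hence $P$, and hence every $n_m$. This is impossible, so $\gcd(k_1,\dots,k_N)=1$. A period $\tau_0$ of $v^\nu$ satisfies $e^{\ii k_m\tau_0}=1$ for all $m$, and therefore $\tau_0\in2\pi\Z$.
\end{proof}

It remains to prove compactness of the kernel components $\varphi_M$. For $\xi,s\in\R$ put
\begin{equation}\label{eq:G}
G_M(\xi,s)=\int h_\nu\Bigl(z_M\bigl(\tau+\tfrac{\xi}{2P},\tfrac\xi2-P\tau\bigr)+s-\varphi_M(2P\tau)\Bigr)\,d\tau.
\end{equation}
A translation in $\tau$ shows that
\begin{equation}\label{eq:char}
G_M(\xi,\varphi_M(\xi))=\int v_M(\tau,\xi-P\tau)\,d\tau.
\end{equation}
The Fourier coefficients of this function of $\xi$ are $\hat v_M(Pj,j)$. By \eqref{eq:gal} they vanish for $|j|\le M/P$.

\begin{lemma}\label{lem:mono}
For large $\nu$ there is $M_1(\nu)$ such that, for all $s<s'$,
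\[
\inf\{G_M(\xi,s')-G_M(\xi,s):\xi\in\R,\ M\ge M_1(\nu)\}>0.
\]
In case {\rm(b)} the infimum is at least $c\,(s'-s)$, with a constant $c>0$.
\end{lemma}

\begin{proof}
Write $\zeta(\tau)=z_M(\tau+\frac\xi{2P},\frac\xi2-P\tau)$ and $Y(\tau)=\zeta(\tau)+s-\varphi_M(2P\tau)$.

\emph{Case (a).} By \eqref{eq:bounds}, $|Y-s|\le C$ on a set of measure at least $\frac12$. So the difference is at least $\frac12\min_{|t|\le C}(h_\nu(t+s')-h_\nu(t+s))>0$.

\emph{Case (b).} Fix $(n,j)\in\Sigma(V)$ and put $c_0=|V_{n,j}|/(2|nj|)$ and $k_0=2Pj+\sigma n$. The coefficient $\hat\zeta(k_0)$ is the sum of the $\hat z_M(k',j')$ with $k'-Pj'=k_0$, each multiplied by a number of modulus one. The term $j'=-j$ has $k'=Pj+\sigma n$. Its modulus tends to $2c_0$ as first $M$ and then $\nu$ tend to infinity. For $j'\ne-j$ and $P\ge|n|$ we have
\[
|\lambda(k',j')|=\frac{|k_0|\,|2P(j+j')+\sigma n|}{2P}\ge\frac P2|j+j'|.
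\]
By H\"older's inequality these other terms contribute at most $C/P$. Hence $|\hat\zeta(k_0)|\ge c_0$ for large $\nu$, all $M\ge M_1(\nu)$ and all $\xi$.

Since $n$ divides $P$,
\[
Y(\tau+\pi/n)-Y(\tau)=\zeta(\tau+\pi/n)-\zeta(\tau).
\]
This function is bounded by $C$, and its $k_0$-th coefficient is $-2\hat\zeta(k_0)$. Its modulus is thus at least $c_0$ on a set of measure at least $c_0/C$. Consequently $|Y|\ge c_0/2$ on a set of measure at least $c_0/(2C)$. So $\int h'(Y)\,d\tau\ge2c$ for some $c>0$ independent of $\nu$, $M$, $\xi$ and $s$. As $h_\nu-h$ is $\delta$-Lipschitz, the claim follows once $\delta\le c$.
\end{proof}

\begin{lemma}\label{lem:sol}
For large $\nu$ the function $U^\nu=z^\nu+\varphi^\nu(P\tau+y)-\varphi^\nu(P\tau-y)$ is a continuous solution of \eqref{eq:U} and \eqref{eq:sym}. It satisfies $h_\nu(U^\nu)=v^\nu$ and $\|U^\nu\|_\infty\le C$.
\end{lemma}

\begin{proof}
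We fix $\nu$ and omit it from $U$, $v$, $z$ and $\varphi$.

\emph{Part 1: convergence.} By \eqref{eq:bounds}, $|G_M(\xi,s)|\le C(1+|s|^p)$. For bounded $s$, the set where $|\varphi_M(2P\tau)|>t$ contributes $O(1/t)$ to \eqref{eq:G} as $t\to\infty$, uniformly in $M$. Since the $z_M$ are equicontinuous, the $G_M$ are locally equicontinuous. Along a subsequence they converge locally uniformly to a continuous function $G$. By Lemma~\ref{lem:mono}, $G$ is strictly increasing in $s$. On $[0,2\pi]$ consider
\[
D_M=\bigl(G_M(\cdot,\varphi_M)-G_M(\cdot,\varphi)\bigr)(\varphi_M-\varphi)\ge0.
\]
Let $\tilde\varphi_M$ be the Fej\'er mean of $\varphi$ of degree $\lfloor M/P\rfloor$. The function \eqref{eq:char} is bounded in $L^r$ and orthogonal to both $\varphi_M$ and $\tilde\varphi_M$. Hence
\[
\int G_M(\cdot,\varphi_M)(\varphi_M-\varphi)=\int G_M(\cdot,\varphi_M)(\tilde\varphi_M-\varphi)\to0.
\]
Also $G_M(\cdot,\varphi)\to G(\cdot,\varphi)$ in $L^r$ by dominated convergence, while $\varphi_M-\varphi\rightharpoonup0$ in $L^{p+1}$. Thus $\int D_M\to0$, and along a subsequence $D_M\to0$ almost everywhere.

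Lemma~\ref{lem:mono} now gives $\varphi_M\to\varphi$ almost everywhere. Hence $U_M\to U$ almost everywhere and $v=h_\nu(U)$. Passing to the limit in \eqref{eq:gal} gives \eqref{eq:U}. By Vitali's theorem, $G$ is given by \eqref{eq:G} with $z,\varphi$ in place of $z_M,\varphi_M$. Since $v$ is admissible, the analogue of \eqref{eq:char} shows that $G(\xi,\varphi(\xi))=0$ for almost every $\xi$.

\emph{Part 2: continuity and boundedness.} Let $s_0=\|z\|_\infty+1$. As $\varphi$ is $\pi$-antiperiodic,
\[
G(\xi,s_0)\ge\int h(1-\varphi)-\delta=\frac12\int\bigl(h(\varphi+1)-h(\varphi-1)\bigr)-\delta\ge1-\delta>0.
\]
In the same way $G(\xi,-s_0)<0$. So $G(\xi,\cdot)$ has exactly one zero. This zero lies in $(-s_0,s_0)$, depends continuously on $\xi$, and equals $\varphi(\xi)$ almost everywhere. Therefore $U$ is continuous and $\|U\|_\infty\le3\|z\|_\infty+2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
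For large $\nu$ we have $\|U^\nu\|_\infty\le C<R_\nu$, so \eqref{eq:back} defines a solution $u^\nu$ of \eqref{eq:string}. Every period of $U^\nu$ is a period of $v^\nu=h_\nu(U^\nu)$. By Lemma~\ref{lem:period}, $u^\nu$ has minimal period $2\pi/\omega=T$. Since $Q_\nu(v^\nu)\to Q(V)>0$, \eqref{eq:K} and \eqref{eq:delta} show that $\|U^\nu\|_\infty$ stays away from zero. Hence $\|u^\nu\|_\infty\to\infty$.

Finally assume (b) and $g\in C^m$, and omit $\nu$ again. Comparing Fourier coefficients gives
\[
(\partial_\tau\mp P\partial_y)z(\tau,y)=-\frac{\sigma P}{\pi}\int_0^{2\pi}s\,v(\tau+s,y\pm Ps)\,ds,
\]
where $ds$ is Lebesgue measure. If $v\in C^l$ with $0\le l<m$, it follows that $z\in C^{l+1}$. Then $G$ is $C^{l+1}$ near the graph of $\varphi$, because there the argument of $h_\nu$ stays in $(-R_\nu,R_\nu)$. By Lemma~\ref{lem:mono}, $\partial_sG\ge c$. The implicit function theorem gives $\varphi\in C^{l+1}$, and so $U,v\in C^{l+1}$. By induction $U\in C^m$.
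\end{proof}

\section{The resonant limit problem}\label{sec:limit}

We now prove the property of maximizers that was used above.

\begin{proposition}\label{prop:key}
For every $p>1$ there is $\eps\in\{0,1\}$ such that $S_\eps>0$ and every maximizer $V\in X_\eps$ has the following properties.
\begin{itemize}
\item[(i)] $\Sigma(V)$ is not contained in a line through the origin.
\item[(ii)] No prime divides $n$ for all $(n,j)\in\Sigma(V)$.
\end{itemize}
\end{proposition}

In Section~\ref{sub:one} we bound $Q$ on functions that violate (i) or (ii). In Section~\ref{sub:hill} we study Hill's equation for the best one-phase wave, and in Section~\ref{sub:break} we use it to exceed those bounds.

\subsection{One-phase waves}\label{sub:one}

For real $w\in H^1(\T)$ write $D(w)=\int w'^2$, and put
\[
S_*=\sup\Bigl\{\frac{\|w(\theta_1)-w(\theta_2)\|^2_{L^{p+1}(\T^2)}}{2D(w)}:\ w\ne0,\ w(\cdot+\pi)=-w\Bigr\}\in(0,\infty).
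\]

\begin{lemma}\label{lem:upper}
Let $\eps\in\{0,1\}$ and $V\in X_\eps$.
\begin{itemize}
\item[(i)] If $\Sigma(V)$ lies on a line through the origin, then $Q(V)\le\frac{S_*}{1+\eps}\|V\|_r^2$.
\item[(ii)] If a prime $\ell$ divides $n$ for all $(n,j)\in\Sigma(V)$, then $Q(V)\le\frac{S_{\eps'}}{\ell}\|V\|_r^2$, where $\eps'\equiv\ell\eps\pmod2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $Q(V)>0$. Then the line is spanned by a primitive vector $(n_0,j_0)$ with $n_0,j_0\ge1$. Since $j+\eps n$ is odd on $\Sigma(V)$, only odd multiples of this vector occur and $j_0+\eps n_0$ is odd. In particular $n_0j_0\ge1+\eps$. The function
\[
w(\theta)=\sum_{m\text{ odd}}m^{-2}V_{mn_0,mj_0}e^{\ii m\theta}
\]
is real, $\pi$-antiperiodic and in $H^1(\T)$, and $Q(V)=2D(w)/(n_0j_0)$. The pair $(\theta_1,\theta_2)=(j_0\xi_1+n_0\eta,\,j_0\xi_2+n_0\eta)$ is uniformly distributed on $\T^2$. By the antisymmetry of $V$,
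\[
2D(w)=\int V\,\bigl(w(\theta_1)-w(\theta_2)\bigr)\le\|V\|_r\sqrt{2D(w)S_*}.
\]
Hence $2D(w)\le S_*\|V\|_r^2$.

(ii) Average $V$ over the translations of $\eta$ by multiples of $2\pi/\ell$. This preserves all $V_{n,j}$ and does not increase the norm. The average has the form $\tilde V(\xi_1,\xi_2,\ell\eta)$ with $\tilde V\in X_{\eps'}$ and $\tilde V_{n,j}=V_{\ell n,j}$. Thus $Q(V)=Q(\tilde V)/\ell$.
\end{proof}

\subsection{The associated Hill equation}\label{sub:hill}

Since $H^1(\T)$ embeds compactly in $C(\T)$, the supremum $S_*$ is attained at some $w$. Put
\[
f(s)=\int h(s-w(\theta))\,d\theta.
\]
Then $f$ is odd and $C^1$ with $f'>0$, and $f(w)$ is $\pi$-antiperiodic. The Euler--Lagrange equation says that $-w''$ is a positive multiple of $f(w)$. As $p>1$, we can rescale $w$ so that
\begin{equation}\label{eq:w}
w''+f(w)=0.
\end{equation}
We fix this $w$ and put $a=\max w>0$.

\begin{lemma}\label{lem:hard}
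The function $f'$ is strictly increasing on $[0,a]$.
\end{lemma}

\begin{proof}
Let $F(s)=\int_0^sf$. By conservation of energy in \eqref{eq:w}, the distribution of the values of $w$ has a density on $(-a,a)$ proportional to $(F(a)-F(y))^{-1/2}$. Therefore
\begin{equation}\label{eq:fprime}
f'(s)=\int_{-a}^a|s-y|^{p-1}\frac{\rho(|y|)}{\sqrt{a^2-y^2}}\,dy,
\end{equation}
where $\rho$ is a positive multiple of $W^{-1/2}$ and
\[
W(y)=\frac{F(a)-F(y)}{a^2-y^2}=\frac12\int_0^1\!\!\int_0^1f'\Bigl(t_1\sqrt{t_2a^2+(1-t_2)y^2}\Bigr)\,dt_1\,dt_2.
\]
In particular $\rho$ is continuous and positive on $[0,a]$. Define
\[
N=\max_{0\le s_1\le s_2\le a}\frac{f'(s_1)}{f'(s_2)}\in[1,\infty).
\]
For $0\le y_1\le y_2\le a$ the formula for $W$ gives $W(y_1)\le NW(y_2)$, that is, $\rho(y_2)\le\sqrt N\rho(y_1)$. The nonincreasing function $\rho_0(y)=\min_{[0,y]}\rho$ thus satisfies $\rho_0\le\rho\le\sqrt N\rho_0$.

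Let $I$ be the right-hand side of \eqref{eq:fprime} with $\rho_0$ in place of $\rho$. Then $I\le f'\le\sqrt NI$, and $I$ is strictly increasing on $[0,a]$ by Lemma~\ref{lem:arcsine}. For $s_1\le s_2$ we obtain
\[
f'(s_1)\le\sqrt NI(s_1)\le\sqrt NI(s_2)\le\sqrt Nf'(s_2).
\]
Hence $N\le\sqrt N$. So $N=1$ and $f'=I$.
\end{proof}

The potential $q=f'(w)$ is continuous, positive and $\pi$-periodic. By Lemma~\ref{lem:hard} it is not constant. On $\pi$-periodic functions consider the operator $\mathcal D=(-\ii\partial_\theta+\frac54)^2-\frac9{16}$. It satisfies
\[
\mathcal De^{2\ii m\theta}=d_me^{2\ii m\theta},\qquad d_m=(m+1)(4m+1).
\]
Note that $d_{-1}=0$ and that $d_m>0$ for all other integers $m$.

\begin{lemma}\label{lem:eigen}
There are $\mu\in(0,1)$ and a nonzero $\pi$-periodic $\psi\in C^2(\R;\mathbb C)$ with $\mathcal D\psi=\mu q\psi$.
\end{lemma}

\begin{proof}
Let $E(\kappa)$ be the second eigenvalue, counted with multiplicity, of $-\partial_\theta^2-q$ under the condition $\phi(\theta+\pi)=e^{\ii\pi\kappa}\phi(\theta)$. The functions $w$ and $w'$ are linearly independent and satisfy this condition with $\kappa=1$. By \eqref{eq:w}, $w'$ lies in the kernel of $-\partial_\theta^2-q$. By \eqref{eq:w} and Lemma~\ref{lem:hard},
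\[
\int(w'^2-qw^2)=\int\bigl(f(w)w-f'(w)w^2\bigr)<0.
\]
The quadratic form is therefore nonpositive on the span of $w$ and $w'$, and $E(1)\le0$. Lemma~\ref{lem:band} gives $E(\frac54)<(\frac54)^2-1=\frac9{16}$.

Multiplication by $e^{5\ii\theta/4}$ shows that the second eigenvalue of $\mathcal D-q$ is $E(\frac54)-\frac9{16}<0$. So $\langle\mathcal D\psi,\psi\rangle<\int q|\psi|^2$ for all nonzero $\psi$ in some two-dimensional space. By the min-max principle, the second eigenvalue $\mu$ of $\mathcal D\psi=\mu q\psi$ is less than $1$. It is positive because $\mathcal D\ge0$ has a one-dimensional kernel.
\end{proof}

\subsection{Symmetry breaking}\label{sub:break}

\begin{theorem}\label{thm:strict}
For every $p>1$ we have $S_1>S_*/2$.
\end{theorem}

\begin{proof}
\emph{Part 1: a wave in the direction $(1,2)$.} Put $D=D(w)$ and
\[
\theta_1=2\xi_1+\eta,\qquad\theta_2=2\xi_2+\eta,\qquad u=w(\theta_1)-w(\theta_2),\qquad V^0=h(u).
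\]
By \eqref{eq:w}, $\int V^0\,d\xi_2=f(w(\theta_1))=-w''(\theta_1)$. So $V^0_{m,2m}=m^2\hat w(m)$ for odd $m$, and all other $V^0_{n,j}$ vanish. It follows that $V^0\in X_1$ and
\[
Q(V^0)=D,\qquad\|V^0\|_r^r=\|u\|_{p+1}^{p+1}=\int V^0u=2D.
\]
Since $w$ attains $S_*$, we have $S_*=(2D)^{\frac2{p+1}-1}=(2D)^{1-\frac2r}$. Hence $Q(V^0)/\|V^0\|_r^2=S_*/2$.

\emph{Part 2: a perturbation through the mode $(2,1)$.} With $\psi$ and $\mu$ from Lemma~\ref{lem:eigen}, put
\[
\chi(\xi,\eta)=\operatorname{Re}\bigl[e^{\ii(\xi+2\eta)}\psi(2\xi+\eta)\bigr],\qquad Z=h'(u)\bigl(\chi(\xi_1,\eta)-\chi(\xi_2,\eta)\bigr).
\]
The function $h'(u)$ is symmetric in $\xi_1,\xi_2$ and $\pi$-periodic in each of the three variables. The function $\chi$ is $\pi$-antiperiodic in $\xi$ and $\pi$-periodic in $\eta$. Thus $Z$ has the symmetries of $X_1$, and $\int h'(u)\chi(\xi_2,\eta)\,d\xi_2=0$. Since $\int h'(u)\,d\xi_2=q(\theta_1)$, we obtain
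\begin{gather}
\int Z\,d\xi_2=q(\theta_1)\chi(\xi_1,\eta),\label{eq:marg}\\
\Gamma:=\int h'(u)\bigl(\chi(\xi_1,\eta)-\chi(\xi_2,\eta)\bigr)^2=2\int q(\theta_1)\chi(\xi_1,\eta)^2=\int q|\psi|^2.\notag
\end{gather}
The last equality holds because $(\xi+2\eta,2\xi+\eta)$ is uniformly distributed on $\T^2$.

Write $\psi=\sum\psi_me^{2\ii m\theta}$ and $q\psi=\sum b_me^{2\ii m\theta}$, so that $d_m\psi_m=\mu b_m$. By \eqref{eq:marg},
\[
Z_{n,j}=\overline{Z_{-n,-j}}=b_m/2\quad\text{for }(n,j)=(2m+2,\,4m+1),
\]
and all other $Z_{n,j}$ vanish. These points are distinct from their negatives, as one sees from $j$ modulo $4$, and at them $nj=2d_m$. The only one with $n=0$ corresponds to $m=-1$, and $b_{-1}=d_{-1}\psi_{-1}/\mu=0$. Hence $Z\in X_1$ and
\begin{equation}\label{eq:gain}
2Q(Z)=\sum_{m\ne-1}\frac{|b_m|^2}{d_m}=\frac1\mu\sum_mb_m\overline{\psi_m}=\frac\Gamma\mu>\Gamma.
\end{equation}

\emph{Part 3: second variation.} The index $j$ is even on $\Sigma(V^0)$ and odd on $\Sigma(Z)$. Therefore $Q(V^0+tZ)=D+t^2Q(Z)$. Since $1<r<2$, we have
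\[
\bigl||x+y|^r-|x|^r-r|x|^{r-2}xy\bigr|\le C|x|^{r-2}y^2\qquad(x\ne0).
\]
The function $Z$ vanishes wherever $V^0$ does. Elsewhere $|V^0|^{r-2}V^0=u$ and $(r-1)|V^0|^{r-2}Z^2=Z^2/h'(u)$. The last function is bounded and has integral $\Gamma$. Also $\int uZ=0$, because translating both $\xi_1$ and $\xi_2$ by $\pi$ fixes $u$ and changes the sign of $Z$. Dominated convergence now gives
\[
\|V^0+tZ\|_r^r=2D+\tfrac r2\,\Gamma t^2+o(t^2).
\]
Consequently
\[
\frac{Q(V^0+tZ)}{\|V^0+tZ\|_r^2}=\frac{S_*}2\Bigl(1+\frac{2Q(Z)-\Gamma}{2D}\,t^2+o(t^2)\Bigr).
\]
By \eqref{eq:gain} this exceeds $S_*/2$ for small $t\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $S_0>S_*$, take $\eps=0$. The constants in Lemma~\ref{lem:upper} are then $S_*$ and $S_0/\ell$, and they are smaller than $S_0$.

If $S_0\le S_*$, take $\eps=1$. The constant in Lemma~\ref{lem:upper}(i) is $S_*/2$. The constant in (ii) is $S_0/2\le S_*/2$ for $\ell=2$, and $S_1/\ell$ for odd $\ell$. By Theorem~\ref{thm:strict} all of them are smaller than $S_1$.

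In both cases $S_\eps>0$, and no maximizer satisfies either hypothesis of Lemma~\ref{lem:upper}.
\end{proof}

\appendix

\section{Potentials of arcsine weights}\label{app:arcsine}

\begin{lemma}\label{lem:arcsine}
Let $\gamma>0$ and let $\rho\colon[0,a]\to(0,\infty)$ be continuous and nonincreasing. Then
\[
I(s)=\int_{-a}^a|s-y|^\gamma\frac{\rho(|y|)}{\sqrt{a^2-y^2}}\,dy
\]
is strictly increasing on $[0,a]$.
\end{lemma}

\begin{proof}
By the layer-cake formula it suffices to treat $I(s)=\int|s-y|^\gamma k_b(y)\,dy$, where $0<b\le a$ and $k_b(y)=\mathbf 1_{(-b,b)}(y)(a^2-y^2)^{-1/2}$. This function is continuous, and it is clearly strictly increasing for $s\ge b$. For $0<s<b$,
\[
I'(s)=\gamma\int_0^\infty t^{\gamma-1}\Delta(t)\,dt,\qquad\Delta(t)=k_b(s-t)-k_b(s+t).
\]
Let $t_0=b-s$. For $0<t<t_0$ we have $|s-t|<s+t<b$, so $\Delta(t)<0$. For $t>t_0$ we have $\Delta(t)=k_b(s-t)\ge0$. Hence $(t^\gamma-t_0^\gamma)\Delta(t)\ge0$, with strict inequality on $(0,t_0)$, and
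\[
\frac{I'(s)}{\gamma t_0^\gamma}>\int_0^\infty\frac{\Delta(t)}t\,dt=\mathrm{p.v.}\!\int_{-b}^b\frac{dy}{(s-y)\sqrt{a^2-y^2}}=\int_b^a\frac{2s\,dy}{(y^2-s^2)\sqrt{a^2-y^2}}\ge0.
\]
The last equality uses the classical fact that the principal value over $(-a,a)$ is zero.
\end{proof}

\section{Band function bounds}\label{app:band}

The following is the periodic case of the inequality in \cite{M,DS}. We include a proof because we need it to be strict.

\begin{lemma}\label{lem:band}
Let $q$ be real, continuous, $\pi$-periodic and not constant. Let $E(\kappa)$ be the second eigenvalue, counted with multiplicity, of $-\partial_\theta^2-q$ under the condition $\phi(\theta+\pi)=e^{\ii\pi\kappa}\phi(\theta)$. Then $E(\kappa)<E(1)+\kappa^2-1$ for $1<\kappa<2$.
\end{lemma}

\begin{proof}
The operator is unitarily equivalent to $(-\ii\partial_\theta+\kappa)^2-q$ on $\pi$-periodic functions, so $E$ is continuous. Let $1<\kappa<2$ and let $\phi$ be an eigenfunction for $E(\kappa)$. Then $\bar\phi$ solves the same differential equation with a different multiplier. It follows that the eigenvalue is simple, hence smooth in $\kappa$, and that the constant $c=\operatorname{Im}(\bar\phi\phi')$ is nonzero. So $\phi$ has no zeros. We can write $\phi=Re^{\ii\vartheta}$, where $R>0$ is $\pi$-periodic and $R^2\vartheta'=c$.

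Let $\langle\cdot\rangle$ denote the mean over a period. The boundary condition gives $\langle\vartheta'\rangle\in\kappa+2\Z$. Replace $q$ by $tq$, $0\le t\le1$. The eigenvalue stays simple and the eigenfunction stays free of zeros, so $\langle\vartheta'\rangle$ is continuous in $t$ and hence constant. For $t=0$ the second eigenfunction is $e^{\ii\kappa\theta}$. Therefore $\kappa=\langle\vartheta'\rangle=c\langle R^{-2}\rangle$.

First-order perturbation theory and the Cauchy--Schwarz inequality now give
\[
E'(\kappa)=\frac{2c}{\langle R^2\rangle}=\frac{2\kappa}{\langle R^2\rangle\langle R^{-2}\rangle}\le2\kappa.
\]
Equality would make $R$ and $\vartheta'$ constant, and then $q$ would be constant. Integrating from $1$ to $\kappa$ proves the claim.
\end{proof}

\section{Examples}\label{app:examples}

\subsection{Powers with lower order terms}
Let $g(u)=c|u|^{p-1}u+g_0(u)$, where $c>0$, $p>1$, and $g_0\in C^1(\R)$ is odd with $g_0'(u)=o(|u|^{p-1})$ as $|u|\to\infty$. Then $A^{1-p}g_0'(As)\to0$ locally uniformly as $A\to\infty$, and $g(A)/A^p\to c$. So (A1), (A2) and (b) hold for every sequence $A_\nu\to\infty$.

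The sign of a leading coefficient can be absorbed into $\sigma$. Hence, for every odd polynomial $g$ of degree at least three, each positive rational multiple of $\pi$ is the minimal period of arbitrarily large $C^\infty$ solutions of \eqref{eq:string}.

\subsection{Regularly varying nonlinearities}
Let $g$ be odd, continuous and strictly increasing. Suppose that for some $p>1$ we have $g(As)/g(A)\to s^p$ as $A\to\infty$, for every $s>0$. By monotonicity the convergence is locally uniform. Since $g(2A)/g(A)\to2^p>2$, we also have $g(A)/A\to\infty$. So (A1), (A2) and (a) hold. An example is $g(u)=|u|^{p-1}u\,\log^\gamma(2+|u|)$ with $\gamma\ge0$.

\end{document}
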